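\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\let\eps=\varepsilon
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bPhi}{\tilde{\bm\Phi}}
\newcommand{\bOm}{\tilde{\bm\Omega}}
\newcommand{\bmu}{\tilde{\bm\mu}_0}

\begin{document}
\title[Correlations for $\Z^d$ covers: a short proof]
{A short proof of the asymptotic expansion of correlations
for $\Z^d$ covers of hyperbolic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dolgopyat, N\'andori and P\`ene proved that correlations on $\Z^d$ covers of
certain hyperbolic flows, among them the finite horizon Lorentz gas and
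geodesic flows in negative curvature, can be expanded to all orders in inverse
powers of time. We give a short proof. For these two examples it also shows
that the observables need not be smooth in the flow direction.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setup}
Let $T:M\to M$ preserve a probability measure $\nu$, and let
$\kappa:M\to\Z^d$ and $\tau:M\to(0,\infty)$. On
$$\tilde\Omega=\{(x,\ell,u)\in M\times\Z^d\times\R:\ 0\le u<\tau(x)\}$$
consider the semiflow $\tilde\Phi_t$ which increases $u$ at unit speed and
jumps from $(x,\ell,\tau(x))$ to $(Tx,\ell+\kappa(x),0)$. The product
$\tilde\mu$ of $\nu$, counting measure and Lebesgue measure is invariant. Put
$C_t(f,g)=\int f\cdot g\circ\tilde\Phi_t\,d\tilde\mu$.
Dolgopyat, N\'andori and P\`ene \cite{DNP} obtained the expansion
\begin{equation}\label{exp}
C_t(f,g)=\sum_{0\le k\le K/2}\tilde C_k(f,g)\,t^{-\frac d2-k}
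+o\big(t^{-\frac{d+K}2}\big),\qquad t\to\infty,
\end{equation}
for an abstract class of hyperbolic systems, for the Lorentz gas, and for
geodesic flows. We reprove these results as Theorems \ref{thm:hyp},
\ref{thm:bill} and \ref{thm:geo}. They carry the same numbers in the arXiv
version of \cite{DNP}, to which we refer. In the last two we drop the
assumption that one observable is $C^\infty$ along the flow.

The argument is shorter in three places.
\begin{itemize}
\item We do not expand term by term. Up to the allowed error,
$t^{d/2}C_t(f,g)$ is the value at $t^{-1/2}$ of one even $C^K$ function, and
\eqref{exp} is Taylor's formula for that function.
\item The regularity needed to pass from an expanding factor to the hyperbolic
system comes from an interpolation inequality.
\item Large frequencies are controlled by the $L^2$ norm of a kernel which
couples the past of an orbit to its future. This kernel does not involve
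$\kappa$, and one computation bounds it for both examples. No special orbits
are constructed and no operator renewal theory is used.
\end{itemize}

\subsection{Related results}
The leading term in \eqref{exp} is a form of the local limit theorem, see
\cite{GH88,AD01,SV04}. Higher order expansions for maps are proved in
\cite{P19,FP}. For flows, the closest work is \cite{DNP}, from which we take
the Fourier representation \eqref{fourier}, the abstract hypotheses of Section
\ref{sec:hyp} and the identity \eqref{key}. Ceki\'c, Lefeuvre and Mu\~noz-Thon
\cite{CLM} recently used semiclassical analysis to prove complete expansions on
abelian covers of volume preserving Anosov flows which are not jointly
integrable, and of their isometric extensions. This includes geodesic flows,
with Sobolev observables, but not billiards.

Several of the ideas below are borrowed. Rescaling and parity are familiar from
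Laplace's method. Cancellation along quadrilaterals of stable and unstable
curves is due to Chernov \cite{C98} and Dolgopyat \cite{D98}, and Dyatlov and
Jin \cite{DJ} use such cancellation to bound the norm of an oscillatory kernel.
The interpretation of temporal distance as symplectic area is classical
\cite{KM81,L04,CM06}. The rate $e^{-c\sqrt n}$ of Lemma \ref{lem:large}
appears, without the twist by $\kappa$, in \cite{C07,Z24}. As in \cite{M18}, we
work over the base of a Young tower, with an unbounded roof.

We use the standard symbolic models \cite{Y98,B73,BR75}, ergodicity of the
compact flows, and basic spectral theory of Gibbs--Markov maps
\cite{AD01,HH01}. A result of \cite{MT04} serves to identify a constant. We use
no lemma of \cite{DNP} and no known mixing rate for a flow, such as those of
\cite{L04,BDL}.

\subsection{Layout of the paper}
Section \ref{sec:abs} gives a criterion for \eqref{exp} and deduces the
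abstract theorem from it. Section \ref{sec:bill} treats the Lorentz gas. In
Section \ref{sec:geo} we check that the same proof applies to geodesic flows.

\section{Abstract results}\label{sec:abs}

\subsection{Notations}
We assume that $\inf\tau>0$ and $m:=\nu(\tau)<\infty$, and we fix an integer
$K\ge0$. The constants $C,c>0$ and $\rho\in(0,1)$ may change from line to line,
and $O(n^{-\infty})$ means $O(n^{-j})$ for every $j$. Birkhoff sums are written
$\kappa_n,\tau_n$, and $S_n=(\kappa_n,\tau_n)$. Frequencies are written
$s=(\theta,\xi)\in[-\pi,\pi]^d\times\R$.

As in \cite{DNP}, an observable $h$ is given in the form
$$h(x,\ell,u)=h_\ell(x,u)+h_{\ell+\kappa(x)}(Tx,u-\tau(x)),$$
where $h_\ell:M\times\R\to\mathbb C$ vanishes unless
$-\frac1{10}\inf\tau\le u<\tau(x)$. One possible choice of $h_\ell$ is
$h(\cdot,\ell,\cdot)$ extended by zero. We always assume that
\begin{equation}\label{int}
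\sum_\ell\big(\|\tau f_\ell\|_{L^p(M\times\R)}
+\|\tau g_\ell\|_{L^q(M\times\R)}\big)<\infty
\end{equation}
for some conjugate exponents $p,q\in[1,\infty]$. Set
$$\hat h_s(x)=\sum_\ell\int e^{i(\xi u-\theta\cdot\ell)}h_\ell(x,u)\,du,
\qquad
c_n(s)=\nu\big(\hat f_{-s}\,e^{is\cdot S_n}\,\hat g_s\circ T^n\big).$$
Sorting orbits by the number of jumps, we get $C_t(f,g)=\sum_{n\ge0}I_n(t)$ for
$t\ge\inf\tau$, where
$$I_n(t)=\sum_\ell\iint f_\ell(x,u)\,
g_{\ell+\kappa_n(x)}\big(T^nx,u+t-\tau_n(x)\big)\,du\,d\nu(x).$$
This vanishes for $n>t/\inf\tau+2$. Adding $\ell'\in\Z^d$ to the index of $g$
turns $I_n$ into a function of $(\ell',t)$. By \eqref{int} this function is
integrable and is continuous in $t$, and its Fourier transform is $c_n$. Hence,
whenever $c_n$ is integrable,
\begin{equation}\label{fourier}
I_n(t)=(2\pi)^{-d-1}\int e^{-i\xi t}c_n(s)\,ds .
\end{equation}

A \emph{box} is a closed rectangular neighbourhood of $s=0$. A function
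$\lambda$ on a box $B$ is \emph{admissible} if it is $C^{K+3}$, if
$|\lambda_s|\le e^{-c|s|^2}$ on $B$, and if near $0$
$$\lambda_s=e^{im\xi-\psi(s)},\qquad
\psi(s)=\tfrac12\Sigma s\cdot s+o(|s|^2),$$
with $\Sigma$ real and positive definite. We write $\Sigma_\kappa$ for the
upper left $d\times d$ block of $\Sigma$.

\subsection{A general result under assumptions on twisted correlations}

\begin{theorem}\label{thm:crit}
Suppose that the following hold for some $b,c_0>0$.
\begin{itemize}
\item[(A)] Uniformly for $|\xi|\le b$, we have
$c_n(s)=1_B(s)\lambda_s^nA(s)+O(\rho^n)$, where $B\subset\{|\xi|\le b\}$ is a
box, $\lambda$ is admissible, and $A$ and $\partial_\xi A$ are $C^K$.
\item[(B)] $\int_{|\xi|>b}|c_n(s)|\,ds=O(n^{-\infty})$.
\item[(C)] $\sum_{n\le c_0t}|I_n(t)|=O(t^{-\infty})$.
\end{itemize}
Then \eqref{exp} holds, and $(2\pi)^{d+1}m\,(2k)!\,\tilde C_k(f,g)$ equals
\begin{equation}\label{coef}
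\int_\R\bigg(\int_{\R^{d+1}}e^{iy\xi}\,\partial_\eps^{2k}\Big|_{\eps=0}
\Big[e^{-(1+\eps y)\psi(\eps s)/(m\eps^2)}A(\eps s)\Big]ds\bigg)dy .
\end{equation}
In particular
\begin{equation}\label{lead}
\tilde C_0(f,g)=\frac{m^{d/2-1}A(0)}{(2\pi)^{d/2}\sqrt{\det\Sigma_\kappa}} .
\end{equation}
\end{theorem}

\begin{proof}
{\bf Step 1: Smoothing in $\xi$.}
Let $\psi_*$ be the Taylor polynomial of $\psi$ of degree $K+3$ at $0$, and let
$Q$ be that of $\partial_\xi A$ of degree $K$. Shrinking $B$ preserves (A), so
we may assume that $\psi$ is defined on $B$ and that
$\operatorname{Re}\psi_*\ge c|s|^2$ there. Let $A_*$ be the product of
$A(\theta,0)+\int_0^\xi Q(\theta,\xi')\,d\xi'$ with a smooth cutoff supported
inside $B$ and equal to $1$ near $0$. All $\xi$-derivatives of $A_*$ are $C^K$,
and
$$A-A_*=o(|s|^{K+1}),\qquad \psi-\psi_*=o(|s|^{K+3}).$$
On $B$ we have
$$|e^{-n\psi}A-e^{-n\psi_*}A_*|\le
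Ce^{-cn|s|^2}\big(|A-A_*|+n|\psi-\psi_*|\big).$$
Rescaling $s$ by $\sqrt n$ and using dominated convergence, we see that the
integral of the right side is $o(n^{-\frac{d+K}2-1})$. So (A), (B) and
\eqref{fourier} give, uniformly in $t$,
\begin{equation}\label{In}
I_n(t)=(2\pi)^{-d-1}\int e^{i\xi(nm-t)-n\psi_*(s)}A_*(s)\,ds
+o\big(n^{-\frac{d+K}2-1}\big).
\end{equation}

{\bf Step 2: Rescaling.}
Choose $\zeta\in C_c^\infty(0,\infty)$ equal to $1$ near $1$ and on
$[c_0m,2m/\inf\tau]$. By (C),
$C_t(f,g)=\sum_n\zeta(nm/t)I_n(t)+O(t^{-\infty})$. This sum has $O(t)$ terms,
each with $n$ comparable to $t$. Put
$$\eps=t^{-1/2},\qquad y_n=\eps(nm-t),\qquad\text{so that}\quad
nm/t=1+\eps y_n .$$
Substituting $\eps s$ for $s$ in \eqref{In}, we obtain
\begin{equation}\label{sum}
t^{d/2}C_t(f,g)=(2\pi)^{-d-1}\,\eps\sum_{n\in\Z}J(\eps,y_n)+o(\eps^K),
\end{equation}
where
$$J(\eps,y)=\int_{\R^{d+1}}e^{iy\xi}H\,ds,\qquad
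H=\zeta(1+\eps y)\,e^{-(1+\eps y)\psi_*(\eps s)/(m\eps^2)}A_*(\eps s).$$
Since $\psi_*(\eps s)/\eps^2$ is a polynomial in $(\eps,s)$, these formulas
make sense for all $\eps\in[-1,1]$. On the support of $H$, the number
$1+\eps y$ stays in a compact subset of $(0,\infty)$ and the exponent has real
part at most $-c|s|^2$. Differentiation produces polynomial factors in $s$, and
each $\partial_\eps$ produces at most one factor $y$. Thus for $k\le K$ and all
$j,l$,
$$|\partial_\eps^k\partial_y^j\partial_\xi^lH|\le
C_{j,l}(1+|y|)^Ke^{-c|s|^2},$$
and these derivatives are continuous. Integrating by parts $K+2$ times in $\xi$
gives
\begin{equation}\label{Jbound}
|\partial_\eps^k\partial_y^jJ(\eps,y)|\le C_j(1+|y|)^{-2}.
\end{equation}

{\bf Step 3: Summation and parity.}
By \eqref{Jbound}, the function
$$E(\eps)=\frac1{(2\pi)^{d+1}m}\int_\R J(\eps,y)\,dy$$
is $C^K$, and the Fourier transform of $J(\eps,\cdot)$ decays faster than any
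power, uniformly in $\eps$. The points $y_n$ have spacing $m\eps$, so Poisson
summation turns \eqref{sum} into
$$t^{d/2}C_t(f,g)=E(\eps)+o(\eps^K).$$
The substitution $(y,s)\mapsto(-y,-s)$ shows that $E$ is even. Taylor's formula
now gives \eqref{exp} with $\tilde C_k=E^{(2k)}(0)/(2k)!$. This is
\eqref{coef}, since $\psi_*,A_*$ agree with $\psi,A$ to the orders involved.
For $k=0$, Fourier inversion reduces \eqref{coef} to
$2\pi A(0)\int_{\R^d}e^{-\Sigma_\kappa\theta\cdot\theta/(2m)}d\theta$, which
gives \eqref{lead}.
\end{proof}

\subsection{Systems with an expanding factor}\label{sec:hyp}
Put $L=K+3$ and consider the following hypotheses.
\begin{itemize}
\item[(H1)] There are a factor map $\fp:(M,\nu,T)\to(\bar M,\bar\nu,\bar T)$,
an integer $k_0\ge0$, functions $\bar\kappa,\bar\tau$ on $\bar M$ and a real
function $\chi$ on $M$ such that
$$\kappa\circ T^{k_0}=\bar\kappa\circ\fp,\qquad
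\tau=\bar\tau\circ\fp+\chi-\chi\circ T.$$
Multiplication by $\chi$ is bounded on a Banach space
$\cV\hookrightarrow L^2(\nu)$.

\item[(H2)] Let $P$ be the transfer operator of $(\bar T,\bar\nu)$. The
operators $P_sh=P(e^{i(\theta\cdot\bar\kappa+\xi\bar\tau)}h)$ act on a Banach
space $\cB\hookrightarrow L^1(\bar\nu)$ containing $1$. For some $b>0$,
uniformly for $|\xi|\le b$,
$$P_s^n=1_B(s)\lambda_s^n\Pi_s+O(\rho^n)$$
in operator norm. Here $B\subset\{|\xi|\le b\}$ is a box, $\lambda$ is
admissible, $s\mapsto\Pi_s$ is $C^L$, and $\Pi_0h=\bar\nu(h)1$.

\item[(H3)] For $k>k_0$ there are linear maps $F\mapsto F^{[k]}$ from $\cV$ to
functions on $\bar M$ such that
$\|F\circ T^k-F^{[k]}\circ\fp\|_2\le C\rho^k\|F\|_\cV$. With
$e_k(s)=e^{i(\theta\cdot\bar\kappa_{k-k_0}+\xi\bar\tau_k)}$, the functions
$$U_{k,s}F=P_s^{2k}\big(e_k(-s)F^{[k]}\big),\qquad V_{k,s}F=e_k(s)F^{[k]}$$
satisfy, for $|\xi|\le b$ and $0\le j\le L$,
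$$\|\partial_s^jU_{k,s}F\|_\cB+\|\partial_s^jV_{k,s}F\|_{\cB'}
\le Ck^j\|F\|_\cV .$$
Functions act on $\cB$ by integration against $\bar\nu$.

\item[(H4)] The functions $\hat f_s,\hat g_s,\partial_\xi\hat f_s,
\partial_\xi\hat g_s$ are $C^K$ in $s$ with values in $\cV$. We write
$F_s=e^{-i\xi\chi}\hat f_s$ and $G_s=e^{-i\xi\chi}\hat g_s$.

\item[(H5)] The roof $\tau$ is bounded and $\|F^{[k]}\|_\infty\le C\|F\|_\cV$.
There are a Banach space $\mathbb B$ and $\beta>0$ such that, for $|\xi|>b$ and
uniformly in $\theta$,
\begin{gather*}
\|U_{k,s}F\|_{\mathbb B}\le C|\xi|\,\|F\|_\cV,\qquad
\|P_s^n\|_{\mathbb B\to L^1}\le C|\xi|^\beta e^{-cn|\xi|^{-\beta}},\\
\|F_{-s}\|_\cV\|G_s\|_\cV=O(|\xi|^{-\infty}).
\end{gather*}
\end{itemize}

\begin{theorem}\label{thm:hyp}
Under {\rm(H1)--(H4)}, condition {\rm(A)} holds, with $A$ bilinear in $(f,g)$
and $A(0)=\tilde\mu(f)\tilde\mu(g)$. If {\rm(H5)} holds as well, then so do
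{\rm(B)} and {\rm(C)}, and hence \eqref{exp}, \eqref{coef} and \eqref{lead}.
\end{theorem}

This contains \cite[Theorem 2.2]{DNP}. There $\cV\hookrightarrow L^\infty$ and
the approximation in (H3) is uniform, which gives the bound on $F^{[k]}$ in
(H5). It is also assumed there that
$$\sum_\ell(1+|\ell|)^K\int\big(\|f_\ell(\cdot,u)\|_\cV
+\|g_\ell(\cdot,u)\|_\cV\big)du<\infty$$
and that one of the two families has summable sup norms, which gives (H4) and
\eqref{int}. We have made two conventions of \cite{DNP} explicit. First, their
box is taken so small that $|\lambda_s|\le e^{-c|s|^2}$. Second, the bilinear
forms in their statement are defined by differentiating
$\xi\mapsto e^{-i\xi\chi}F$ in $\cV$ for every $F\in\cV$. This presupposes that
multiplication by $\chi$ preserves $\cV$, and it is then bounded by the closed
graph theorem.

The coefficients of an asymptotic expansion are unique, so \eqref{coef} is a
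closed form for those of \cite{DNP}. The five summation indices used there
correspond to expanding $A$ (two indices), the nonquadratic part of $\psi$ (two
indices), and the dependence on $1+\eps y$.

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
{\bf Step 1: Passing to the factor.}
For $F,G\in\cV$ put
$$Z_n(s;F,G)=\nu\big(F\,e^{i(\theta\cdot\kappa_n+\xi\bar\tau_n\circ\fp)}\,
G\circ T^n\big).$$
By (H1), $c_n(s)=Z_n(s;F_{-s},G_s)$. Suppose that $\|F\|_\cV,\|G\|_\cV\le1$.
Compose the integrand with $T^k$ and replace $F\circ T^k$ and $G\circ T^k$ by
their approximations from (H3). The exponential becomes the lift of
$e_k(-s)\,e^{i(\theta\cdot\bar\kappa_n+\xi\bar\tau_n)}\,e_k(s)\circ\bar T^n$.
Therefore, for $n\ge2k$ and all $s$,
\begin{equation}\label{key}
Z_n(s;F,G)=\bar\nu\big(V_{k,s}G\cdot P_s^{n-2k}U_{k,s}F\big)+O(\rho^k).
\end{equation}
For $n\ge3k$ and $|\xi|\le b$, (H2) and (H3) then give
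\begin{equation}\label{key2}
Z_n(s;F,G)=1_B(s)\lambda_s^{n-2k}z_k(s)+O(\rho^k),
\end{equation}
where $z_k(s)=\bar\nu(V_{k,s}G\cdot\Pi_sU_{k,s}F)$ has derivatives of size
$O(k^L)$ up to order $L$.

{\bf Step 2: Interpolation.}
Fix $\rho$ as in \eqref{key2} and $\delta>0$ with $\rho^{1/L}e^{3\delta}<1$.
Let $B'\subset B$ be a box on which $|\lambda|\ge e^{-\delta}$, and put
$a_k=\lambda^{-2k}z_k$ on $B'$. Then $\|a_k\|_{C^L}=O(e^{3\delta k})$.
Comparing \eqref{key2} for $k$ and $k+1$ at $n=3k+3$ gives
$\|a_{k+1}-a_k\|_{C^0}=O(\rho^ke^{3\delta k})$. The Landau--Kolmogorov
inequality $\|a\|_{C^{L-1}}\le C\|a\|_{C^0}^{1/L}\|a\|_{C^L}^{1-1/L}$ yields
$$\|a_{k+1}-a_k\|_{C^{L-1}}=O\big(\rho^{k/L}e^{3\delta k}\big).$$
So $a_k$ converges exponentially fast in $C^{K+2}(B')$ to a limit $a(s;F,G)$,
which is bilinear in $(F,G)$. The bounds are uniform in $F,G$, so
$s\mapsto a(s;\cdot,\cdot)$ is $C^{K+1}$ in the norm of bilinear forms on
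$\cV$.

Put $A(s)=a(s;F_{-s},G_s)$. By (H1) and (H4), $A$ and $\partial_\xi A$ are
$C^K$. Since $|\lambda|\le e^{-c}$ on $B\setminus B'$, taking
$k=\lfloor n/3\rfloor$ in \eqref{key2} proves (A) with the box $B'$. Moreover
$a_k(0)=\bar\nu(F^{[k]})\bar\nu(G^{[k]})\to\nu(F)\nu(G)$, so
$A(0)=\nu(\hat f_0)\nu(\hat g_0)=\tilde\mu(f)\tilde\mu(g)$.

{\bf Step 3: The tails.}
Assume (H5). For $|\xi|>b$ and any $j,l$, \eqref{key} with
$k=\lfloor n/3\rfloor$ gives
$$|c_n(s)|\le C_l|\xi|^{-l}\big(e^{-cn|\xi|^{-\beta}}+\rho^{n/3}\big)
\le C_{j,l}\,n^{-j}|\xi|^{\beta j-l}.$$
This implies (B). Since $\tau$ is bounded, the sum in (C) vanishes for small
$c_0$ and large $t$.
\end{proof}

If the operators $P_s$ act on $M$ itself, as in \cite[Theorem 2.1]{DNP}, then
$c_n(s)=\nu(\hat g_sP_s^n\hat f_{-s})$. In that case (A) is immediate with
$A(s)=\nu(\hat g_s\Pi_s\hat f_{-s})$, even if $\Pi$ is only $C^{K+1}$, and the
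argument of Step 3 gives that theorem too.

\section{Expansion for the Lorentz gas}\label{sec:bill}

\subsection{Sinai billiards}
Let $O_i+\ell$, $1\le i\le I$, $\ell\in\Z^2$, be convex scatterers in the plane
with disjoint closures and $C^3$ boundaries of positive curvature. A particle
moves outside them at unit speed and is reflected elastically. We assume that
the free flights are bounded. Let $\bPhi_t$ be the resulting flow on the space
$\bOm$ of positions $q$ and velocities $v$. Let $\bmu$ be the Liouville
measure, normalized to give mass $1$ to a period.

Let $(\bm M,\bm\nu,\bm T)$ be the collision map of the quotient billiard on the
torus, with its smooth invariant probability. Let $\bm\tau$ be the free flight
time, $\bm\kappa$ the change of $\ell$ during a flight, and
$\Sigma_{\bm\kappa}$ the covariance in the central limit theorem for
$\bm\kappa$. The cell $\mathcal C_\ell\subset\bOm$ consists of the points whose
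last collision was with $\bigcup_i(O_i+\ell)$. Fix $\eta\in(0,1]$ and put
$$\|\ff\|_\ell=\sup_{\mathcal C_\ell}|\ff|
+\sup_{z\ne z'\in\mathcal C_\ell}
\frac{|\ff(z)-\ff(z')|}{\operatorname{dist}(z,z')^\eta}.$$

\begin{theorem}\label{thm:bill}
Let $K_0\ge0$ be an integer, and let $\ff,\fg:\bOm\to\R$ satisfy
\begin{equation}\label{obs}
\sum_\ell(1+|\ell|)^{2K_0}\big(\|\ff\|_\ell+\|\fg\|_\ell\big)<\infty .
\end{equation}
Then, as $t\to\infty$,
$$\int\ff\cdot\fg\circ\bPhi_t\,d\bmu
=\sum_{k=0}^{K_0}\mathfrak C_k(\ff,\fg)\,t^{-1-k}+o(t^{-1-K_0}),$$
where the $\mathfrak C_k$ are real bilinear forms and
$$\mathfrak C_0(\ff,\fg)=
\frac{\bm\nu(\bm\tau)}{2\pi\sqrt{\det\Sigma_{\bm\kappa}}}\,
\bmu(\ff)\,\bmu(\fg).$$
\end{theorem}

We describe a symbolic model in Section \ref{sec:model}, estimate large
frequencies in Section \ref{sec:large}, and verify (A)--(C) in Section
\ref{sec:proof}. The constant is computed in Section \ref{sec:const}. With
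geodesic flows in mind, we write $d$ for the rank of the cover and $n_0$ for
$\dim\bm M$, although both equal $2$ here.

\subsection{The symbolic model}\label{sec:model}
Let $\mathcal A$ be a countable alphabet and $\sigma$ the shift on
$X=\mathcal A^\Z$. A point $x\in X$ has a past $x^-=(x_j)_{j<0}$ and a future
$x^+=(x_j)_{j\ge0}$. We write $x^-y^+$ for the sequence with the past of $x$
and the future of $y$.

Young's construction \cite[Sections 1--3 and 8]{Y98} provides such an
alphabet, a $\sigma$-invariant probability $\nu$ of full support, a return time
$r(x)=r(x_0)\in\mathbb N$, and a map $\pi$ from $X$ to a compact set $\Lambda$
in a chart of $\bm M$. We identify $\Lambda$ with one of its lifts to $\bOm$.
For some $\vartheta_0<1$ and $\delta>0$ the following hold.
\begin{itemize}
\item[(Y1)] Let $p(x^+)$ be the conditional probability of $x_0$ given
$(x_j)_{j\ge1}$. If $k\ge0$ and $x_j=y_j$ for $0\le j\le k$, then
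$|\log p(x^+)-\log p(y^+)|\le C\vartheta_0^k$. Moreover
$e^{\delta r}\in L^2(\nu)$.
\item[(Y2)] $\pi\sigma x=\bm T^{r(x)}\pi x$, and
$\nu\big(\sum_{i<r}\varphi\circ\bm T^i\circ\pi\big)=\nu(r)\bm\nu(\varphi)$ for
all bounded measurable $\varphi$.
\item[(Y3)] If $k\ge0$ and $x_j=y_j$ for $|j|\le k$, then the orbits of $\pi x$
and $\pi y$ in $\bOm$ meet the same scatterers up to collision $r(x)$, and
$\sum_{i=0}^{r(x)}\operatorname{dist}(\bm T^i\pi x,\bm T^i\pi y)
\le C\vartheta_0^k$.
\item[(Y4)] There are two families of $C^1$ discs, called stable and unstable,
each consisting of disjoint discs and compact in the $C^1$ topology. Every
stable disc meets every unstable disc in one point, transversally, and these
points form $\Lambda$. Forward iterates of $\bm T$ are smooth on stable discs
and shrink lengths in them to zero, and backward iterates do the same on
unstable discs. The stable disc of $\pi x$ depends only on $x^+$, and its
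unstable disc only on $x^-$.
\end{itemize}
The letters are the $s$-subsets of Young's horseshoe, and $\nu$ is the natural
extension of the absolutely continuous invariant measure of the quotient return
map. The map $\pi$ need not be injective.

We also use three classical facts. Here $\alpha$ is the restriction of
$v\cdot dq$ to $\bm M$, and $E^s_z,E^u_z$ are the tangent spaces of the discs
through $z\in\Lambda$.
\begin{itemize}
\item[(G1)] $\bm T^*\alpha-\alpha=d\bm\tau$ where $\bm T$ is smooth, and
$d\alpha_z$ is not identically zero on $E^s_z\times E^u_z$ for almost every
$z\in\Lambda$.
\item[(G2)] The map $(q,v)\mapsto(q,-v)$ preserves $\bmu$ and reverses time.
\item[(G3)] The flow on $\bOm/\Gamma$ is ergodic for every subgroup
$\Gamma\subset\Z^d$ of finite index.
\end{itemize}
For (G1), a flight from $q$ to $q'$ satisfies
$d\bm\tau=v\cdot dq'-v\cdot dq$, reflection preserves the tangential part of
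$v$, and $d\alpha$ is the invariant area form. Property (G3) is Sinai's theorem
\cite[Chapter 6]{CM06}, since $\bOm/\Gamma$ is again a Sinai billiard.

Define $\tau$ and $\kappa$ on $X$ by
$$\tau(x)=\sum_{i<r(x)}\bm\tau(\bm T^i\pi x),\qquad
\bPhi_{\tau(x)}(\pi x)=\pi\sigma x+\kappa(x).$$
Then $\tau+|\kappa|\le Cr$ and $m=\nu(r)\bm\nu(\bm\tau)$. By (Y3), $\kappa$
depends only on $x_0$. By the ergodic theorem, almost every orbit has
asymptotic velocity $\nu(\kappa)/m$ as $t\to\pm\infty$, so (G2) gives
$\nu(\kappa)=0$.

Let $\Gamma$ be the group generated by the differences
$\kappa(a)-\kappa(a')$, $a,a'\in\mathcal A$. Since $\nu(\kappa)=0$, the values
of $\kappa$ lie in the real span of $\Gamma$. Their common class modulo
$\Gamma$ therefore has finite order. Grouping letters into blocks of that
length preserves (Y1)--(Y4) and $\Gamma$, so we may assume that $\kappa$ takes
values in $\Gamma$.

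\begin{lemma}\label{lem:lattice}
The group $\Gamma$ has finite index $N$ in $\Z^d$. Form
$(\tilde\Omega,\tilde\Phi_t,\tilde\mu)$ from $(X,\nu,\sigma,\kappa,\tau)$, with
$\ell$ ranging over $\Gamma$. Then $(x,\ell,u)\mapsto\bPhi_u(\pi x+\ell)$
intertwines the flows and sends $\tilde\mu$ to $\frac mN\bmu$.
\end{lemma}

\begin{proof}
The intertwining holds by definition. For a group
$\Gamma\subset\Gamma'\subset\Z^d$, let $\mu_{\Gamma'}$ be the image measure
obtained when $\ell$ ranges over $\Gamma'$. It is flow invariant and
$\Gamma'$-periodic. By (Y2), its translates by $\Z^d/\Gamma'$ add up to
$m\bmu$. If $\Gamma'$ has finite index $N'$, then (G3) gives
$\mu_{\Gamma'}=\frac m{N'}\bmu$. Since $0\ne\mu_\Gamma\le\mu_{\Gamma'}$, these
indices $N'$ are bounded. Hence $\Gamma$ has finite index, and we can take
$\Gamma'=\Gamma$.
\end{proof}

When applying Section \ref{sec:abs}, we identify $\Gamma$ with $\Z^d$ by
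choosing a basis.

Put $\vartheta=\vartheta_0^{\eta/2}$. Let $\operatorname{var}_k\varphi$ be the
supremum of $|\varphi(x)-\varphi(y)|$ over pairs which agree for $|j|\le k$.
The length of a flight is a Lipschitz function of its endpoints, so
$\operatorname{var}_k\tau=O(\vartheta^{2k})$ by (Y3). Following Sinai (see
\cite[Lemma 1.6]{B75}), fix $o\in X$ and put
$$\chi(x)=\sum_{j\ge0}\big[\tau(\sigma^jx)-\tau(\sigma^j(o^-x^+))\big],
\qquad\bar\tau=\tau-\chi+\chi\circ\sigma .$$
Then $\chi$ is bounded and $\bar\tau$ depends only on $x^+$. Splitting the sum
at $j=k/2$ shows that $\operatorname{var}_k\chi$ and
$\operatorname{var}_k\bar\tau$ are $O(\vartheta^k)$. Write
$\bar S_n=(\kappa_n,\bar\tau_n)$.

Let $\cB$ be the Banach algebra of bounded functions of $x^+$ which are
Lipschitz for the metric $\vartheta^{\min\{j\ge0:\,x_j\ne y_j\}}$. The transfer
operator is given by
$P^nh(x^+)=\sum_{\mathbf a}p_n(\mathbf ax^+)h(\mathbf ax^+)$, where
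$\mathbf a$ runs over words of length $n$ and
$p_n=\prod_{j<n}p\circ\sigma^j$. By (Y1), $\log p_n(\mathbf a\,\cdot)$ has a
uniformly bounded Lipschitz constant. Hence $p_n(\mathbf a\,\cdot)$ is
comparable to its integral, the measure $\nu[\mathbf a]$ of the cylinder. It
follows that
\begin{gather}
C^{-1}\nu^-\otimes\nu^+\le\nu\le C\nu^-\otimes\nu^+,\label{prod}\\
\|P^nh\|_\cB\le C\sum_{\mathbf a}\nu[\mathbf a]\,
\|h(\mathbf a\,\cdot)\|_\cB,\label{dist}
\end{gather}
where $\nu^\pm$ is the law of $x^\pm$. The function
$\bar S_n(\mathbf a\,\cdot)$ has size $O(r_n)$ and Lipschitz constant $O(1)$,
and $\|h(\mathbf a\,\cdot)\|_\cB\le\inf_{[\mathbf a]}|h|+2\vartheta^n\|h\|_\cB$.
So \eqref{dist} shows that $P_s=P(e^{is\cdot\bar S_1}\,\cdot)$ is a $C^\infty$
family of operators on $\cB$, and that
\begin{equation}\label{LY}
\|P_s^nh\|_\cB\le C(1+|\xi|)\big(\|h\|_1+\vartheta^n\|h\|_\cB\big).
\end{equation}

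\subsection{Large frequencies}\label{sec:large}
For a function $\varphi$ on $X$ put
$$\Box\varphi(x,y)=\varphi(x)-\varphi(x^-y^+)+\varphi(y)-\varphi(y^-x^+).$$
We call these four arguments the \emph{corners} of $(x,y)$. Define the temporal
distance $D$ and the interaction $W$ between past and future by
$$D=\sum_{j\in\Z}\Box(\tau\circ\sigma^j),\qquad
W(x)=\sum_{j\ge1}\big[\bar\tau(\sigma^{-j}x)
-\bar\tau(\sigma^{-j}(x^-o^+))\big].$$
In both series the $j$th term is $O(\vartheta^{|j|})$. Replacing $\tau$ by
$\bar\tau$ does not change $D$, because the coboundary telescopes. Also $\Box$
annihilates functions of the past alone and functions of the future alone.
Therefore
\begin{equation}\label{DW}
D=\Box W .
\end{equation}
For $\eps>0$ consider the measure
$\mathsf m_\eps=\eps^{-n_0}1_{\{|\pi x-\pi y|\le\eps\}}\,\nu\otimes\nu$ on
$X^2$, distances being taken in the chart.

\begin{lemma}\label{lem:area}
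There are $C,c>0$ such that, for all small $\eps$, the image of
$\mathsf m_\eps$ under each corner is at most $C\nu$, and
$\int|1-e^{iD/\eps^2}|\,d\mathsf m_\eps\ge c$.
\end{lemma}

\begin{proof}
Integrate the identity in (G1) along the iterates of a curve from $\pi x$ to
$\pi y$, taken in their common stable or unstable disc. The sum telescopes and
the iterates shrink, so
\begin{align*}
\sum_{j\ge0}\big[\tau(\sigma^jy)-\tau(\sigma^jx)\big]
&=-\int_{\pi x}^{\pi y}\alpha&&\text{if }x^+=y^+,\\
\sum_{j<0}\big[\tau(\sigma^jy)-\tau(\sigma^jx)\big]
&=\int_{\pi x}^{\pi y}\alpha&&\text{if }x^-=y^-.
\end{align*}
Thus, for any $x,y$, the number $D(x,y)$ is the integral of $\alpha$ around the
quadrilateral with vertices $\pi x,\ \pi(y^-x^+),\ \pi y,\ \pi(x^-y^+)$ and
sides in the discs.

Write $z=\pi x$ and $\pi y-z=w=w^s+w^u$, with $w^s\in E^s_z$ and
$w^u\in E^u_z$. By the compactness and transversality in (Y4), the sides can be
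parametrized by $[0,1]$ with velocities $w^s,w^u,-w^s,-w^u$, up to errors
$o(|w|)$ which are uniform as $w\to0$. Hence the quadrilateral has diameter
$O(|w|)$. Expand $\alpha$ to first order at $z$. The constant term integrates
to zero around a loop, and the linear term gives
\begin{equation}\label{area}
D(x,y)=d\alpha_z(w^s,w^u)+o(|w|^2).
\end{equation}

By (Y2), $\pi_*\nu$ has a bounded density $\varrho$. This bounds the images of
$\mathsf m_\eps$ under the corners $x$ and $y$. The involution
$(x,y)\mapsto(x^-y^+,y^-x^+)$ preserves $(\nu^-\otimes\nu^+)^{\otimes2}$. By
\eqref{prod} and the bound on the diameter, it sends $\mathsf m_\eps$ to a
measure at most $C\mathsf m_{C\eps}$. This deals with the other two corners.

Finally, \eqref{area} gives
$$\int|1-e^{iD/\eps^2}|\,d\mathsf m_\eps=
\iint_{|w|\le1}\big|1-e^{i\,d\alpha_z(w^s,w^u)}\big|\,
\varrho(z)\varrho(z+\eps w)\,dw\,dz+o(1).$$
Translation is continuous in $L^1$, so the right side tends to the same
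integral with weight $\varrho(z)^2$. This limit is positive by (G1).
\end{proof}

\begin{lemma}\label{lem:kernel}
For every $b>0$ there is $\gamma<1$ such that, for $|\xi|\ge b$ and
$h_\pm\in L^2(\nu^\pm)$,
$$\bigg|\int h_-(x^-)\,e^{i\xi W(x)}\,\overline{h_+(x^+)}\,d\nu(x)\bigg|
\le\gamma\,\|h_-\|_2\|h_+\|_2 .$$
\end{lemma}

\begin{proof}
We may assume that $\|h_\pm\|_2=1$ and that the integral is real and
nonnegative. It then equals $1-\frac12\|\Delta\|_2^2$, where
$\Delta(x)=|h_-(x^-)e^{i\xi W(x)}-h_+(x^+)|$. We bound $\|\Delta\|_2$ from
below.

The triangle inequality in $L^2(\nu^-)$ gives
$\big|1-|h_+(x^+)|\big|\le\|\Delta(\cdot\,x^+)\|_{L^2(\nu^-)}$. By
\eqref{prod}, it follows that $\big\|1-|h_+|\big\|_2\le C\|\Delta\|_2$.

Now go around the corners, comparing in turn $h_+(x^+)$, $h_-(x^-)$,
$h_+(y^+)$, $h_-(y^-)$ and again $h_+(x^+)$. Each comparison costs the value of
$\Delta$ at one corner, and by \eqref{DW} the phases add up to $\xi D(x,y)$.
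Thus
$$|h_+(x^+)|\,|1-e^{i\xi D(x,y)}|\le
\Delta(x)+\Delta(x^-y^+)+\Delta(y)+\Delta(y^-x^+).$$
The factor $|h_+(x^+)|$ can be removed by adding $2\big|1-|h_+(x^+)|\big|$ on
the right. The first assertion of Lemma \ref{lem:area} then gives
$\int|1-e^{i\xi D}|\,d\mathsf m_\eps\le C\|\Delta\|_2$ for all small $\eps$.

Fix an integer $l$ so large that Lemma \ref{lem:area} applies to
$\eps=|l\xi|^{-1/2}$ for all $|\xi|\ge b$. Since
$|1-e^{il\xi D}|\le l|1-e^{i\xi D}|$, its second assertion gives
$c\le Cl\|\Delta\|_2$.
\end{proof}

\begin{lemma}\label{lem:large}
For every $b>0$ there are $C,c>0$ such that
$\|P_s^nh\|_2\le C\xi^2e^{-c\sqrt n}\|h\|_\cB$ for all $\theta$ and all
$|\xi|\ge b$.
\end{lemma}

\begin{proof}
The function $P_s^kh$ is the conditional expectation of
$H=(he^{is\cdot\bar S_k})\circ\sigma^{-k}$ given $x^+$. Put
$h_-(x^-)=H(x^-o^+)$. Since $\kappa_k\circ\sigma^{-k}$ depends only on the
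past, the definition of $W$ gives
$$H(x)=h_-(x^-)e^{i\xi W(x)}+O\big(|\xi|\vartheta^k\|h\|_\cB\big).$$
As $\|H\|_2=\|h\|_2$, Lemma \ref{lem:kernel} implies that
$$\|P_s^kh\|_2\le\gamma\|h\|_2+C|\xi|\vartheta^k\|h\|_\cB .$$
Apply this successively to $h,P_s^kh,P_s^{2k}h,\dots$, whose norms in $\cB$ are
at most $C|\xi|\|h\|_\cB$ by \eqref{LY}. After $k$ steps we obtain
$\|P_s^{k^2}h\|_2\le(\gamma^k+C\xi^2\vartheta^k)\|h\|_\cB$. Take
$k=\lfloor\sqrt n\rfloor$ and use that $P_s$ does not increase $L^2$ norms.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bill}}\label{sec:proof}
We take $K=2K_0$, $\fp(x)=x^+$ and $k_0=0$. We verify (H1)--(H4), which give
(A) by Theorem \ref{thm:hyp}, and then verify (B) and (C) directly.

\smallskip
{\bf Step 1: Hypothesis (H2).}
The one-sided shift is a mixing Gibbs--Markov map, so
$\|P^nh-\nu(h)\|_\cB\le C\rho^n\|h\|_\cB$ \cite[Section 1]{AD01}. Perturbation
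of the simple eigenvalue $1$ \cite{HH01} gives
$P_s^n=\lambda_s^n\Pi_s+O(\rho^n)$ near $s=0$, with smooth $\lambda$ and $\Pi$.
It also gives $\log\lambda_s=im\xi-\frac12\Sigma s\cdot s+o(|s|^2)$, where
$\Sigma$ is the asymptotic covariance of $\bar S_1$.

To see that $\Sigma$ is positive definite, put
$\varphi=s\cdot(\kappa,\bar\tau-m)$ and $h=\sum_{n\ge1}P^n\varphi\in\cB$. Then
$P$ annihilates $\varphi+h-h\circ\sigma$, so
$\Sigma s\cdot s=\|\varphi+h-h\circ\sigma\|_2^2$. If this vanishes, then
$\varphi=h\circ\sigma-h$ everywhere, by continuity. Hence
$\xi D=\sum_j\Box(\varphi\circ\sigma^j)=0$, and $\xi=0$ by Lemma
\ref{lem:area}. Evaluating $\varphi$ at the constant sequences gives
$\theta\cdot\kappa(a)=0$ for all $a$, so $\theta=0$. Thus $\lambda$ is
admissible on a small box.

Next let $\theta\in[-\pi,\pi]^d\setminus\{0\}$. The unit ball of $\cB$ is
compact in $L^1$. By \eqref{LY} and the theorem of Ionescu Tulcea and Marinescu
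(see \cite{HH01}), $P_{(\theta,0)}$ has spectral radius less than $1$ unless
$P_{(\theta,0)}h=zh$ for some $|z|=1$ and some nonzero $h\in\cB$. In that case
$|h|\le P|h|$, so $|h|$ is constant. Equality in the triangle inequality gives
$e^{i\theta\cdot\kappa(a)}h(ax^+)=zh(x^+)$ for all $a$ and $x^+$. Taking
$x^+=aaa\dots$ shows that $e^{i\theta\cdot\kappa(a)}=z$ for all $a$. This is
impossible, because the differences of the $\kappa(a)$ generate the lattice.
Compactness in $\theta$ and continuity of $P_s$ now give (H2) for a small $b$.

\smallskip
{\bf Step 2: Hypotheses (H1) and (H3).}
Let $\cV$ be the space of functions on $X$ whose unit ball is defined by
$$|F(x)|\le e^{\delta r(x)},\qquad
|F(x)-F(y)|\le e^{\delta r(x)}\vartheta^k\quad
\text{if }x_j=y_j\text{ for }|j|\le k .$$
The bounds on $\chi$ give (H1), and also
$\|e^{i\xi\chi}F\|_\cV\le C(1+|\xi|)\|F\|_\cV$.

For $\|F\|_\cV\le1$ put $F^{[k]}(x^+)=F(\sigma^k(o^-x^+))$. Then
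$|F\circ\sigma^k-F^{[k]}|\le\vartheta^ke^{\delta r(x_k)}$, and
$\|F^{[k]}(\mathbf a\,\cdot)\|_\cB\le2e^{\delta r(a_k)}$ for every word
$\mathbf a=a_0\dots a_{2k-1}$. Since
$U_{k,s}F=P^{2k}(e^{is\cdot\bar S_k\circ\sigma^k}F^{[k]})$, \eqref{dist} and
the Cauchy--Schwarz inequality give, for all $s$,
\begin{equation}\label{UV}
\|\partial_s^jU_{k,s}F\|_\cB+\|\partial_s^jV_{k,s}F\|_1
\le C_j(1+|\xi|)\,\|r_{2k}^j\|_2\|e^{\delta r}\|_2\le C_j(1+|\xi|)k^j .
\end{equation}
This proves (H3).

\smallskip
{\bf Step 3: Hypothesis (H4).}
For $\ell\in\Gamma$ put
$f_\ell(x,u)=\ff(\bPhi_u(\pi x+\ell))\,1_{[0,\tau(x))}(u)$, and define $g_\ell$
in the same way. We treat $f$ only. The orbit segment in question meets only
cells $\mathcal C_{\ell'}$ with $|\ell'-\ell|\le Cr$, where $r=r(x)$. If $c$ is
small, these cells satisfy
$$\|\ff\|_{\ell'}\le\omega_\ell e^{\delta r/2},\qquad\text{where}\quad
\omega_\ell=\sum_{\ell''}e^{-c|\ell-\ell''|}\|\ff\|_{\ell''}.$$
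By \eqref{obs}, $\sum_\ell(1+|\ell|)^K\omega_\ell<\infty$. Since
$|f_\ell|\le\omega_\ell e^{\delta r/2}$, condition \eqref{int} holds with
$p=q=2$.

Suppose that $x_j=y_j$ for $|j|\le k$, and let $|u'|\le1$. By (Y3),
corresponding collision times of the two orbit segments differ by
$O(\vartheta_0^k)$. Remove the $u$ which lie within $C(\vartheta_0^k+|u'|)$ of
one of these $r+1$ times. For the remaining $u\in[0,\tau(x))$, the points
$\bPhi_u(\pi x+\ell)$ and $\bPhi_{u+u'}(\pi y+\ell)$ lie on corresponding
flights, hence in one cell, at distance $O(\vartheta_0^k+|u'|)$. Therefore
\begin{equation}\label{holder}
\int|f_\ell(x,u)-f_\ell(y,u+u')|\,du
\le C\omega_\ell\,re^{\delta r/2}\big(\vartheta_0^k+|u'|\big)^\eta .
\end{equation}
Taking $u'=0$, we see that $\int u^je^{i\xi u}f_\ell(\cdot,u)\,du$ has norm at
most $C_j\omega_\ell$ in $\cV$, for every $j$ and uniformly in $\xi$. This
proves (H4), and shows that $\|\hat f_s\|_\cV$ is bounded.

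\smallskip
{\bf Step 4: Conditions (B) and (C).}
For $|\xi|>b$, the norms $\|F_{-s}\|_\cV$ and $\|G_s\|_\cV$ are $O(|\xi|)$.
Also $\|V_{k,s}G\|_2\le C\|G\|_\cV$. So \eqref{key} with
$k=\lfloor n/3\rfloor$, \eqref{UV} and Lemma \ref{lem:large} give
\begin{equation}\label{cn}
|c_n(s)|\le C|\xi|^5e^{-c\sqrt n}.
\end{equation}
On the other hand, Plancherel's theorem, \eqref{holder} with $x=y$, and the
bound on $|f_\ell|$ give
$\int|e^{i\xi u'}-1|^2\|\hat f_s\|_2^2\,ds\le C|u'|^\eta$. Averaging over
$|u'|\le1/R$ yields $\int_{|\xi|>R}\|\hat f_s\|_2^2\,ds\le CR^{-\eta}$ for
$R\ge1$, and likewise for $g$. Use \eqref{cn} for $|\xi|\le R$ and
$|c_n(s)|\le\|\hat f_{-s}\|_2\|\hat g_s\|_2$ for $|\xi|>R$. Then
$$\int_{|\xi|>b}|c_n(s)|\,ds\le CR^6e^{-c\sqrt n}+CR^{-\eta},$$
and the choice $R=e^{c\sqrt n/7}$ proves (B).

The integrand of $I_n(t)$ vanishes unless $\tau_{n+1}(x)>t$. Since $\fg$ is
bounded, the Cauchy--Schwarz inequality gives
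$|I_n(t)|\le C\nu(\tau_{n+1}>t)^{1/2}$. By \eqref{prod},
$\nu(e^{\delta r_n})\le C^n$. Markov's inequality now gives
$|I_n(t)|\le C^{n+1}e^{-ct}$, which proves (C) for small $c_0$.

\smallskip
Theorem \ref{thm:crit} therefore applies. By Lemma \ref{lem:lattice},
$C_t(f,g)=\frac mN\int\ff\cdot\fg\circ\bPhi_t\,d\bmu$, so the expansion holds
with $\mathfrak C_k=\frac Nm\tilde C_k$. The coefficients are bilinear by
\eqref{coef}, and they are real because the correlations are real.

\subsection{The leading coefficient}\label{sec:const}
Let $\Sigma'$ be the asymptotic covariance of $\kappa$ in the original
coordinates of $\Z^d$. In a basis of $\Gamma$ we have
$\det\Sigma_\kappa=N^{-2}\det\Sigma'$. Moreover
$A(0)=(m/N)^2\bmu(\ff)\bmu(\fg)$. The index $N$ cancels, and \eqref{lead} gives
\begin{equation}\label{C0}
\mathfrak C_0(\ff,\fg)=
\frac{m^{d/2}}{(2\pi)^{d/2}\sqrt{\det\Sigma'}}\,\bmu(\ff)\,\bmu(\fg).
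\end{equation}
By (Y2), the tower of height $r$ over $X$ is an extension of
$(\bm M,\bm\nu,\bm T)$, and $\kappa$ is the sum of the bounded function
$\bm\kappa$ along a column. Both $\kappa$ and $r$ have all moments and satisfy
the central limit theorem, by the perturbation argument of Step 1. In this
situation the central limit theorem passes from the base to the tower, with the
covariance divided by the mean height \cite{MT04}. Thus
$\Sigma'=\nu(r)\Sigma_{\bm\kappa}$. Inserting this and
$m=\nu(r)\bm\nu(\bm\tau)$ into \eqref{C0}, with $d=2$, completes the proof of
Theorem \ref{thm:bill}. \qed

\section{Geodesic flows}\label{sec:geo}

Let $\tilde Q$ be a connected $\Z^d$ cover of a closed Riemannian manifold $Q$
of negative curvature. Now $\bPhi_t$ denotes the geodesic flow on the unit
tangent bundle $\bOm$ of $\tilde Q$, and $\bmu$ is the Liouville measure,
normalized as before. The geodesic flow of $Q$ has a Markov section $\bm M$,
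made of finitely many small rectangles in smooth transversal discs \cite{B73}.
Let $\bm T$, $\bm\tau$ and $\bm\nu$ be the return map, the return time and the
induced probability. Fix a lift of each rectangle. The cell $\mathcal C_\ell$
consists of the points of $\bOm$ whose last visit to the lifted section was to
one of these lifts translated by $\ell$.

\begin{theorem}\label{thm:geo}
Let $\ff,\fg:\bOm\to\R$ be continuous and satisfy \eqref{obs} for an integer
$K_0\ge0$. Then, as $t\to\infty$,
$$\int\ff\cdot\fg\circ\bPhi_t\,d\bmu
=\sum_{k=0}^{K_0}\mathfrak C_k(\ff,\fg)\,t^{-\frac d2-k}
+o\big(t^{-\frac d2-K_0}\big),$$
where the $\mathfrak C_k$ are real bilinear forms and
$\mathfrak C_0(\ff,\fg)=\mathfrak c_0\,\bmu(\ff)\bmu(\fg)$ for a constant
$\mathfrak c_0>0$.
\end{theorem}

\begin{proof}
It suffices to check (Y1)--(Y4) and (G1)--(G3), with lifted rectangles in place
of scatterers.

By \cite{B73,BR75}, $(\bm M,\bm\nu,\bm T)$ is coded by an irreducible subshift
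of finite type, with the Gibbs measure of a H\"older potential. Along a coded
orbit we use the smooth branches of $\bm T$ and $\bm\tau$ between the discs
prescribed by the code. The corresponding flights lie in the closures of the
cells, where the bounds on $\ff$ and $\fg$ hold by continuity.

Let $\Lambda$ be one rectangle, $\mathcal A$ the set of first return loops to
its symbol, and $r$ the length of a loop. Let $\nu$ be the normalized
restriction of the Gibbs measure. Then (Y1) follows from the H\"older
continuity of the normalized potential and the exponential tail of return times
for a Gibbs measure. Property (Y2) is Kac's formula, and (Y3) follows from
uniform hyperbolicity. For (Y4), intersect the local weak stable and weak
unstable manifolds of the points of $\Lambda$ with the transversal disc.

Let $\alpha$ be the canonical contact form. It is flow invariant and equals $1$
on the generator, so its restriction to the section satisfies
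$\bm T^*\alpha-\alpha=d\bm\tau$. The form $d\alpha$ is nondegenerate on the
section. By invariance and contraction it vanishes on $E^s_z\times E^s_z$ and
on $E^u_z\times E^u_z$, so it cannot vanish on $E^s_z\times E^u_z$. This is
(G1). Property (G2) is clear. Property (G3) is Anosov's ergodicity theorem (see
\cite{BR75}), applied to the closed connected manifold $\tilde Q/\Gamma$.

Sections \ref{sec:model}--\ref{sec:proof} now give the expansion, and
\eqref{C0} gives $\mathfrak c_0$.
\end{proof}

\end{document}
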